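# Exact power and efficiency limits of Maxwell's refrigerator for arbitrary bit streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Maxwell refrigerator of Mandal, Quan and Jarzynski couples a two state demon to two thermal reservoirs and a bit stream. Its efficiency at maximum power has been studied for independent incoming bits. We optimize over all bit streams, including correlated and entangled ones, and over all interaction times, using the full entropy of the tape. For the heat engine we find the largest power at each efficiency from the maximum power point to the Carnot limit, for all temperatures and transition rates. The optimum is approached by a fast stream of independent bits, and no correlations can improve on it. The efficiency at maximum power exceeds $\eta_C/(2-\eta_C)$ when the hot contact is slow, $\eta_C$ being the Carnot efficiency. For the refrigerator we find the largest coefficient of performance (COP) at given cooling power under an explicit condition. Some condition is necessary, because anticorrelated bits outperform the fast independent stream at high temperatures. For all rates, the best COP vanishes logarithmically at maximum cooling power.

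---

Maxwell's demon [1] sorts molecules by speed and so appears to create a temperature difference at no cost. Szilard, Landauer and Bennett [2,3] traced the missing cost to the demon's memory. A memory of low entropy is a fuel, and restoring it takes work.

Autonomous models represent this memory by a tape of bits [4,5]. The second law for such models involves the entropy of the whole tape, so that correlations among bits are also a resource [6,7]. This entropy is hard to evaluate. The outgoing tape is a hidden Markov process, whose entropy rate generally has no closed form [8].

A standard model of this kind is the Maxwell refrigerator (MR) of Mandal *et al.* [9]. Joseph and Kiran [10] studied a version that equilibrates with the two reservoirs in turn. They maximized its output per cycle over the bias of the incoming bits and found the efficiency $T_h/(0.779+T_h)$ for $T_c\ll1\ll T_h$. Vijayakumar *et al.* [11] allowed finite contact times and obtained $\eta_C/(2-\eta_C)$ at high temperatures. Chen *et al.* [12] derived a power–efficiency bound for the original MR, which diverges as the interaction time goes to zero. Trigal and Manzano [13] optimized a related four state machine.

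All of these optimizations use independent incoming bits and single-bit entropies. Ref. [12] asks whether correlations or quantum effects can push the MR past its limits. In this work we answer that question completely for the engine, from maximum power to the Carnot limit. For the refrigerator we show that the answer depends on the parameters.

The demon has states $d$ and $u$, separated by $\Delta E=1$, and we set $k_B=1$. The hot reservoir drives $d\to u$ at rate $r_+$ and $u\to d$ at rate $r_-$. The cold reservoir acts on the demon and the current bit, driving $1u\to0d$ at rate $a$ and $0d\to1u$ at rate $b$. Detailed balance gives $r_-/r_+=e^{\beta_h}$ and $a/b=e^{\beta_c}$, with $\beta_c>\beta_h>0$. We write $\Gamma=r_++r_-$ and $\Delta\beta=\beta_c-\beta_h$.

The tape may have any length, and the initial joint distribution of tape and demon is arbitrary. One bit is coupled at a time, according to any schedule fixed in advance. Interaction times may be unequal and bits may be revisited.

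In a run of duration $t$, let $\Delta S_B$ be the change in Shannon entropy of the whole tape. Let $N$ be the mean increase in its number of zeros, which equals the heat given to the cold reservoir. The heat current and erasure rate are the limits of $J=N/t$ and $\mathcal E=-\Delta S_B/t$ along any sequence of runs with $t\to\infty$. As in Ref. [10], the cycle is closed by restoring the tape reversibly at $T_h$. The engine ($\mathcal E>0$) and the refrigerator (cooling power $Q=-J>0$) are then described by

$$
\mathcal P=T_h\mathcal E,\qquad \eta=\frac{T_h\mathcal E}{T_h\mathcal E+J},\qquad \mathrm{COP}=\frac{Q}{-T_h\mathcal E}. \tag{1}
$$

We first solve for a fast stream of independent bits, which acts like a particle reservoir, much as in Refs. [5,13]. Let each bit be $0$ with probability $z$ and interact for a short time $\tau$. Over one interval the probability of $u$ evolves by an affine contraction. Its fixed point is $x+O(\tau)$, where $x$ balances the two currents:

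$$
j=ax(1-z)-b(1-x)z=r_+(1-x)-r_-x. \tag{2}
$$

Eliminating $x$ gives

$$
\ln\frac{z}{1-z}=\ell(j)\equiv\ln\frac{ar_+-(a+\Gamma)j}{br_-+(b+\Gamma)j}. \tag{3}
$$

An outgoing bit is $0$ with probability $z+j\tau+O(\tau^2)$. Correlations can only lower the outgoing entropy. The limit $\tau\to0$ therefore achieves $J=j$ and an erasure rate of at least

$$
f(j)=j\,\ell(j). \tag{4}
$$

Differentiating twice shows that $f$ is strictly concave. It has slope $\Delta\beta$ at the origin and a maximum at some $J^*>0$.

Our central result is that the tangents of this curve bound every bit stream. Define

$$
Q_m=\frac{br_-}{b+\Gamma},\qquad Q_1=\frac{(a-b)r_+r_-}{ar_++br_-}. \tag{5}
$$

*Let $-Q_m<j\le J^*$ and $j\ge-Q_1$. Then, for every initial distribution, schedule and duration,*

$$
-\Delta S_B\le f(j)\,t+f'(j)\,(N-jt)+c, \tag{6}
$$

*where $c$ depends only on $j$ and the rates.* In the long run this gives

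$$
\mathcal E\le f(j)+f'(j)(J-j). \tag{7}
$$

The case $j=0$ is the second law, $\mathcal E\le\Delta\beta\,J$.

The proof (supplementary, S1–S3) uses a storage function in the sense of Willems [14]. It starts from the relative entropy to the candidate optimum, as in the study of optimal initial distributions [15]. This alone leaves a term linear in the correlation between the demon and the current bit, which can have either sign. We cancel it by adding a bounded functional that measures how much the tape reveals about the demon.

The bound also holds for a tape of qubits in any state, when each transition is represented by a Lindblad jump operator as in Ref. [7]. This evolution commutes with phase rotations of each qubit and of the demon, and hence with complete dephasing $\mathcal D$. By monotonicity of relative entropy [16], $S(\mathcal D\varrho)-S(\varrho)=S(\varrho\|\mathcal D\varrho)$ cannot increase. The joint entropy therefore falls by no more than it does for the dephased state, while $N$ is the same. The tape entropy differs from the joint entropy by at most $\ln2$, which only changes $c$.

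We now consider the refrigerator. Putting $j=J=-Q$ in Eq. (7), and comparing with the fast stream, gives the optimum over all tapes:

$$
\mathrm{COP}_{\max}(Q)=\left[T_h\ln\frac{ar_++(a+\Gamma)Q}{br_--(b+\Gamma)Q}\right]^{-1} \tag{8}
$$

for $Q\le Q_1$ and $Q<Q_m$. As $Q\to0$ this tends to the Carnot value $T_c/(T_h-T_c)$. No tape cools faster than $Q_m$ (S4). Equation (8) therefore covers the whole refrigerator regime when $Q_1\ge Q_m$, that is, when

$$
(a-b)\,r_+\ge b^2. \tag{9}
$$

This holds for a sufficiently fast hot contact or a sufficiently low $T_c$.

The restriction cannot be dropped. For any $a$ and $\Gamma$, once $T_c$ is high enough, there are weakly anticorrelated tapes whose COP exceeds the right side of Eq. (8) at their cooling power (S5). The advantage is limited, however. For all rates and all $0<Q<Q_m$ we have (S4)

$$
\ell(-Q)-\ln\!\left(1+\frac{r_-}{a}\right)\le\frac{1}{T_h\,\mathrm{COP}_{\max}(Q)}\le\ell(-Q). \tag{10}
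$$

Thus $\mathrm{COP}_{\max}\sim1/\{T_h\ln[1/(Q_m-Q)]\}$ as $Q\to Q_m$. A vanishing COP at maximum cooling was found for independent bits in related models [11,13]. Equation (10) shows that in the MR no tape avoids it or changes its leading behavior.

We next look at the heat engine, where no condition on the rates is needed. Taking $j=J^*$ in Eq. (7) shows that $\mathcal P\le T_hf(J^*)$ for every tape. The fast stream approaches this power with efficiency

$$
\eta^*=\frac{T_h}{T_h+1/\ell^*},\qquad \ell^*=\ell(J^*). \tag{11}
$$

By Eq. (3), $j$ is proportional to $(e^{\Delta\beta}-e^\ell)/(\kappa+e^\ell)$, where $\kappa=(a+\Gamma)/(b+\Gamma)$. Hence $\ell^*$ is the unique root in $(0,\Delta\beta)$ of

$$
\frac1\ell=\frac{1}{e^{\Delta\beta-\ell}-1}+\frac{1}{1+\kappa e^{-\ell}}. \tag{12}
$$

Now fix an efficiency $\eta^*\le\eta<\eta_C$. Set $\ell_\eta=\beta_h\eta/(1-\eta)$ and choose $j\in(0,J^*]$ with $\ell(j)=\ell_\eta$. Any operation at this efficiency has $\mathcal E=\ell_\eta J$, so Eq. (7) becomes $[\ell_\eta-f'(j)](J-j)\le0$. The bracket equals $-j\ell'(j)>0$, and so $J\le j$. The largest power at efficiency $\eta$ is therefore

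$$
\mathcal P_{\max}(\eta)=\frac{\eta}{1-\eta}\;\frac{ar_+-br_-e^{\ell_\eta}}{a+\Gamma+(b+\Gamma)e^{\ell_\eta}}. \tag{13}
$$

In particular, the power peaks found at finite $\tau$ and fixed bias in Ref. [12] cannot improve on this curve.

Two limits connect with earlier results. When $T_c\to0$, Eq. (12) gives

$$
\ell^*=1+W\!\left(\frac{1+a/\Gamma}{e}\right) \tag{14}
$$

for any $T_h$, where $W$ is the Lambert function. For $\Gamma\gg a$ one gets $\eta^*\approx T_h/(0.782+T_h)$, close to the per-cycle result of Ref. [10]. The constant $1/\ell^*$ decreases to zero as the hot contact becomes slow. When $\Delta\beta\to0$, Eq. (12) gives $\ell^*/\Delta\beta\to1/2$. At a fixed temperature ratio $\eta^*$ then tends to $\eta_C/(2-\eta_C)$, the value found in Ref. [11].

This last value is the upper bound for low-dissipation engines [17], but it does not bound the MR. To see this, evaluate Eq. (12) at $\ell=\Delta\beta/2$. If $\kappa\ge e^{\Delta\beta}$, the right side is at most $1/\sinh\ell<1/\ell$, so $\eta^*>\eta_C/(2-\eta_C)$. If $\kappa\le e^{\Delta\beta/2}$, it is at least $\frac12\coth(\ell/2)>1/\ell$, and the inequality is reversed. Since $\kappa$ falls from $e^{\beta_c}$ to $1$ as $\Gamma$ grows, both cases occur for every pair of temperatures.

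The sequential device of Refs. [10,11] can be compared directly. Let its contacts last $t_c$ and $t_h$, and use independent bits and single-bit entropies, as those works do. In both modes of operation it obeys (S6)

$$
\mathcal E\le\hat f(J)<f(J). \tag{15}
$$

Here $\hat f$ is $f$ with the rates of each reservoir multiplied by its fraction of the cycle time. The first inequality becomes an equality for short cycles. Short cycles are thus optimal for that device at every efficiency, and they remain strictly below Eq. (13).

These results have some limits. As in Refs. [10,11], restoring the tape is reversible and its duration is not counted. For refrigerators with $Q>Q_1$, we locate the optimum only within Eq. (10). We have not treated correlated tapes in the sequential device.

In summary, the power of the MR engine can be optimized exactly over all tapes and interaction times, without computing the entropy of the outgoing tape. Neither classical correlations nor entanglement improve on a fast stream of independent bits. The same holds for the refrigerator under Eq. (9), while at high temperatures correlations give a strict advantage. Finding the exact threshold for this advantage, and treating demons with more states, are natural next steps.

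## Supplementary material

### S1. Reduction of Eq. (6) to four states

Fix $j$ in the stated range, with $x$ and $z$ given by Eq. (2). Define

$$
A=ax(1-z),\quad B=b(1-x)z,\quad C=r_+(1-x),\quad D=r_-x,
$$

so that $j=A-B=C-D$. Let $M=zA+(1-z)B=z(1-z)[ax+b(1-x)]$ and

$$
c_1=\frac jM,\qquad c_2=c_1\frac{a(1-z)+bz}{\Gamma},\qquad k=c_1\frac{z(1-z)}{z-x}.
$$

We check that $z>x$ in S2 and S3. The numerator and denominator in Eq. (3) equal $\Gamma M/(1-z)$ and $\Gamma M/z$. Differentiation then gives $c_1+c_2=-j\ell'(j)$, so

$$
\mu\equiv\ell(j)-c_1-c_2=f'(j),\qquad F\equiv j(c_1+c_2)=f(j)-jf'(j).
$$

Let $P$ be the joint distribution of tape and demon. We may assume $P>0$, since Eq. (6) is continuous in the initial distribution. Let $\pi$ be the product distribution with $\pi_u=x$ for the demon and $\pi_0=z$, $\pi_1=1-z$ for each bit. Put $\rho=P/\pi$. The storage function is

$$
\Omega=\sum P\ln\rho+\sum_y\pi(y)\,U(\rho_{yu},\rho_{yd})+(c_1+c_2)\langle n_0\rangle+c_2\langle n_u\rangle .
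$$

Here $y$ runs over tape configurations, $n_0$ counts zeros and $n_u$ indicates the state $u$. The function $U$, chosen below, is continuously differentiable and homogeneous of degree one. Its contribution to $\Omega$ will be bounded uniformly in the tape length.

Up to a constant and uniformly bounded terms, $\Omega=-S_B-\mu\langle n_0\rangle$. Equation (6) therefore follows from $\dot\Omega\le F$.

The quantities

$$
v_u=\frac1x\frac{\partial U}{\partial\rho_u},\qquad v_d=\frac1{1-x}\frac{\partial U}{\partial\rho_d}
$$

depend only on $s=\ln(\rho_u/\rho_d)$. Fix the configuration $y'$ of all bits except the current one, whose value is $i$. Write $p=\rho_{1u}$, $q=\rho_{0d}$ and

$$
s_i=\ln\frac{\rho_{iu}}{\rho_{id}},\qquad \Delta_i=\rho_{iu}-\rho_{id},\qquad m_i=x\rho_{iu}+(1-x)\rho_{id}.
$$

The master equation gives $\dot\Omega=\sum_{y'}\pi(y')G$, where

$$
\begin{aligned}
G={}&(Ap-Bq)\left[c_1+\ln\frac qp+v_d(s_0)-v_u(s_1)\right]\\
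&+\sum_i\pi_i(C\rho_{id}-D\rho_{iu})\left[c_2+s_i+v_u(s_i)-v_d(s_i)\right].
\end{aligned}
$$

Introduce $\psi(p,q)=p\ln(p/q)-p+q\ge0$ and

$$
Z_i=C\psi(\rho_{id},\rho_{iu})+D\psi(\rho_{iu},\rho_{id})=j\Delta_i-(C\rho_{id}-D\rho_{iu})s_i .
$$

Split $G=L+R$, with $R=R_c+zR_0+(1-z)R_1$ and

$$
\begin{aligned}
R_c&=(Ap-Bq)\left[\ln\frac qp+v_d(s_0)-v_u(s_1)\right]-j(q-p)+jk[x\Delta_0+(1-x)\Delta_1],\\
R_i&=-Z_i+(C\rho_{id}-D\rho_{iu})[v_u(s_i)-v_d(s_i)]-jk\Delta_i .
\end{aligned}
$$

What remains is linear in $\rho$:

$$
\begin{aligned}
L={}&c_1(Ap-Bq)+j(q-p)-jk[x\Delta_0+(1-x)\Delta_1]\\
&+\sum_i\pi_i\left[c_2(C\rho_{id}-D\rho_{iu})+(1+k)j\Delta_i\right].
\end{aligned}
$$

Using $A=M+(1-z)j$ and $B=M-zj$, one finds

$$
\begin{aligned}
c_1(Ap-Bq)+j(q-p)&=jc_1[(1-z)p+zq],\\
C\rho_{id}-D\rho_{iu}&=jm_i-\Gamma x(1-x)\Delta_i,\\
c_2\Gamma x(1-x)=c_1[(1-x)A+xB]&=j[1+c_1(1-x-z)].
\end{aligned}
$$

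Substituting these, with $p=m_1+(1-x)\Delta_1$ and $q=m_0-x\Delta_0$, gives

$$
L=F\sum_i\pi_im_i+j\,[k(z-x)-c_1z(1-z)](\Delta_0-\Delta_1).
$$

The last term vanishes by the choice of $k$. Normalization gives $\sum_{y'}\pi(y')\sum_i\pi_im_i=1$. It remains to choose $U$ so that $R\le0$ for all positive $\rho$.

### S2. The refrigerator range, $j\le0$

Here $A\le B$ and $a>b$, so $z>x$ and $k\le0$. From the definitions,

$$
1+k=\frac{(a-b)x(1-x)}{[ax+b(1-x)](z-x)}>0,\qquad \frac{|k|}{1+k}=\frac{|j|}{(a-b)x(1-x)}.
$$

With $m=x\rho_u+(1-x)\rho_d$, take

$$
U=k\,[x\psi(\rho_u,m)+(1-x)\psi(\rho_d,m)].
$$

Its contribution to $\Omega$ is $k$ times an average relative entropy between distributions of the demon. Its size is at most $-\ln\min(x,1-x)$.

We have $v_u=k\ln(\rho_u/m)$ and $v_d=k\ln(\rho_d/m)$. Hence $R_i=-(1+k)Z_i$ and

$$
\begin{aligned}
R_c={}&-(1+k)[A\psi(p,q)+B\psi(q,p)]\\
&+|k|A[\psi(p,m_1)-\psi(p,m_0)]+|k|B[\psi(q,m_0)-\psi(q,m_1)].
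\end{aligned}
$$

Drop the negative terms and use convexity of $\psi$ in its second argument:

$$
R_c\le|k|A(1-x)\,\psi(\rho_{1u},\rho_{1d})+|k|Bx\,\psi(\rho_{0d},\rho_{0u}).
$$

Thus $R\le0$ provided

$$
|k|A(1-x)\le(1+k)(1-z)D,\qquad |k|Bx\le(1+k)zC.
$$

These conditions read $a|j|\le(a-b)D$ and $b|j|\le(a-b)C$. Since $|j|=D-C$, both are equivalent to $bD\le aC$. With $x=(r_++|j|)/\Gamma$, this is exactly $|j|\le Q_1$.

### S3. The engine range, $0<j\le J^*$

Now $c_1,c_2>0$ and $\mu\ge0$, so $\ell\equiv\ell(j)>c_1$. Hence $z>1/2>r_+/\Gamma>x$ and $k>0$. We need two estimates:

$$
kx\le k(1-x)\le\tfrac12,\qquad kM\le(1-z)(C+D). \tag{16}
$$

For the first, $k(z-x)=c_1z(1-z)\le z(1-z)\sinh\ell=z-\frac12$. Also $(2z-1)(1-x)\le z-x$, because the difference is $(1-2x)(1-z)$.

For the second, $r_+<r_-$ gives $xC\le(1-x)D$, or $j\le(1-2x)(C+D)$. Also $(1-2x)z\le z-x$. Inserting these in $kM=jz(1-z)/(z-x)$ proves the claim.

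Take

$$
U=kx(1-x)\,\psi\big(\min(\rho_u,\rho_d),\max(\rho_u,\rho_d)\big).
$$

Since $\psi(\min,\max)\le\max\le m/x$, its contribution to $\Omega$ lies in $[0,1/2]$. Its derivatives are

$$
v_u=k(1-x)g(s),\qquad v_d=kx\,g(-s),\qquad
g(s)=\begin{cases}s,&s\le0,\\1-e^{-s},&s\ge0.\end{cases}
$$

Note that $1-e^{-s}\le g(s)\le s$. In particular, $\chi(s)\equiv e^s-1+g(-s)\ge0$.

*Hot terms.* The function $w(s)=(1-x)g(s)-xg(-s)$ has the sign of $s$ and satisfies $w(s)\le-g(-s)$. Since $C\rho_{id}-D\rho_{iu}=j\rho_{id}-D\Delta_i$,

$$
\begin{aligned}
R_i&=-Z_i-kD\Delta_iw(s_i)+jk[\rho_{id}w(s_i)-\Delta_i]\\
&\le-Z_i-jk\rho_{id}\chi(s_i).
\end{aligned}
$$

*Cold term.* Put $V_0=v_d(s_0)$, $V_1=v_u(s_1)$ and $\phi(V)=e^V-1-V$. The inequality $\ln X\le X-1$ gives

$$
p[\ln(q/p)+V_0]\le qe^{V_0}-p,\qquad q[\ln(p/q)+V_1]\le pe^{V_1}-q.
$$

Multiplying these by $A$ and $B$ and substituting in $R_c$ yields

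$$
R_c\le Aq\,\phi(V_0)+Bp\,\phi(V_1)+jk\,[xq\chi(s_0)-(1-x)p\chi(-s_1)].
$$

*Sum.* Because $z>x$, the terms in $\chi$ contribute a nonpositive amount to $R$. By Eq. (16), $V_0,V_1\le1/2$, and $\phi(V)\le V^2$ in this range. Therefore

$$
R\le Ak^2x^2\,q\,g(-s_0)^2-zZ_0+Bk^2(1-x)^2\,p\,g(s_1)^2-(1-z)Z_1. \tag{17}
$$

For positive $X,Y$ with $s=\ln(X/Y)$,

$$
\frac{\psi(X,Y)}X=\int_0^s(1-e^{-s'})\,ds',\qquad \frac{\psi(Y,X)}X=\int_0^ss'e^{-s'}\,ds'.
$$

Both integrands have the sign of $s'$ and are at least $|g(s')g'(s')|$ in magnitude. Both integrals are thus at least $g(s)^2/2$, and so

$$
Z_0\ge\tfrac12(C+D)\,q\,g(-s_0)^2,\qquad Z_1\ge\tfrac12(C+D)\,p\,g(s_1)^2 .
$$

Finally, $xA\le zA\le M$ and $B\le M$. By Eq. (16), both $Ak^2x^2$ and $Bk^2(1-x)^2$ are at most

$$
\tfrac12kM\le\tfrac12(1-z)(C+D)\le\tfrac12z(C+D).
$$

Equation (17) now gives $R\le0$. This completes the proof of Eq. (6).

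### S4. Refrigerator bound for all rates

The joint entropy $H$ of tape and demon obeys

$$
-\dot H=\sum_{y'}(aP_{1u}-bP_{0d})\ln\frac{P_{0d}}{P_{1u}}+\sum_y(r_+P_{yd}-r_-P_{yu})\ln\frac{P_{yu}}{P_{yd}}.
$$

Each summand is concave and homogeneous of degree one in its two probabilities. Let $\bar p$, $\bar q$ and $\bar x$ be the time averaged probabilities of $1u$, $0d$ and $u$. Jensen's inequality gives

$$
-\frac{\Delta H}{t}\le(a\bar p-b\bar q)\ln\frac{\bar q}{\bar p}+(r_+-\Gamma\bar x)\ln\frac{\bar x}{1-\bar x}.
$$

The first prefactor is $N/t$, and the second differs from it by at most $1/t$. In the long run both equal $-Q$, so $\bar x\to x=(r_++Q)/\Gamma$.

Since $\bar q\le1-\bar x$, we get $Q\le b(1-x)$, which is $Q\le Q_m$. In the same limit, $a\bar p/\bar q=b-Q/\bar q\le b-Q/(1-x)$. Hence

$$
-\frac{\mathcal E}{Q}\ge\ln\frac{ax}{b(1-x)-Q}=\ell(-Q)-\ln\!\left(1+\frac{Q}{ax}\right).
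$$

As $Q\le r_-x$, the left inequality in Eq. (10) follows. The fast stream gives the right one.

### S5. Advantage of correlated bits at high temperatures

First take $a=b$ and $r_+=r_-$. Fix $z\in(1/2,1)$, so that $1/2<x<z$ and $j<0$. Define $c_1,c_2,\mu,F$ as in S1. Let $X_i$ indicate that bit $i$ is $0$. The cold reservoir now swaps $X_i$ and $n_u$ at rate $a$.

Put $v=z(1-z)$ and $\xi_i=(X_i-z)/\sqrt v$. Feed in independent blocks of $n$ bits, each bit interacting for a time $\tau$, with block distribution

$$
\Big[1+\zeta\sum_{i<l}\xi_i\xi_l\Big]\prod_iz^{X_i}(1-z)^{1-X_i},\qquad \zeta=-\theta\tau .
$$

This is a probability distribution for fixed $n,\theta$ and small $\tau$.

By subadditivity, the entropy removed per block in the periodic state is at least

$$
n[h(z)-h(z_{\rm out})]+I_{\rm out}-I_{\rm in}.
$$

Here $h$ is the binary entropy, and $I$ is the sum of the single-bit entropies minus the block entropy.

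*Single-bit part.* Whatever the correlations, the marginals $\tilde z(t)$ of the current bit and $\tilde x(t)$ of the demon obey

$$
\dot{\tilde z}=a(\tilde x-\tilde z),\qquad \dot{\tilde x}=\Gamma(\tfrac12-\tilde x)-\dot{\tilde z}.
$$

They stay within $O(\tau)$ of $z$ and $x$. Since $\tilde x$ is periodic, $h(z)-h(z_{\rm out})-\mu(z_{\rm out}-z)$ equals

$$
\int_0^\tau\Big\{a(\tilde x-\tilde z)\Big[\ln\frac{\tilde z}{1-\tilde z}-\mu-c_2\Big]+c_2\Gamma\big(\tfrac12-\tilde x\big)\Big\}\,dt .
$$

At $(x,z)$ the integrand equals $F$. Its gradient vanishes there, because $c_2\Gamma=ac_1$ and $j=avc_1$. The integral is therefore at least $F\tau-C_0\tau^3$, with $C_0$ independent of $n$.

*Correlation part.* For each set $S$ of two or more bits, let $\zeta_S$ be the mean of the product of their standardized variables. Near independence, $I$ is analytic in these moments and the marginals, with

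$$
I=\tfrac12\sum_S\zeta_S^2+\text{terms of third and higher order in the }\zeta_S .
$$

The output distribution is analytic in $\tau$ and $\zeta$. To first order in $\tau$, the device acts independently on each bit, replacing it with probability $a\tau$ by a variable of mean $x$. All the $\zeta_S$ therefore change by $O(\tau\zeta)+O(\tau^2)=O(\tau^2)$. At this first order, pair moments are multiplied by $1-\Lambda\tau$, where

$$
\Lambda=a\,[2+(2z-1)(z-x)/v]>0.
$$

The term of order $\tau^2$ can be computed at $\zeta=0$. A swap preserves $\langle X_in_u\rangle$, while the product of the two means grows at rate $a(z-x)^2$. So bit $i$ leaves with covariance $-a(z-x)^2\tau+O(\tau^2)$ with the demon. Each later bit in the block acquires a fraction $a\tau$ of this covariance. With $\lambda=a^2(z-x)^2/v$, each pair moment thus changes by

$$
\delta\zeta=-\Lambda\tau\zeta-\lambda\tau^2+O(\tau^3).
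$$

It follows that

$$
I_{\rm out}-I_{\rm in}=\binom n2\zeta\,\delta\zeta+O(\tau^4)=\binom n2\theta(\lambda-\Lambda\theta)\tau^3+O(\tau^4).
$$

Choosing $\theta=\lambda/(2\Lambda)$ and adding the two parts gives

$$
\mathcal E-\mu J\ge F+\left[\frac{(n-1)\lambda^2}{8\Lambda}-C_0\right]\tau^2+O(\tau^3).
$$

Take $n$ large and then $\tau$ small. Then $J<0$ and $\mathcal E>F+\mu J\ge f(J)$, the last step by concavity. For this fixed tape and $\tau$, the block bound and the numbers $J,F,\mu$ are continuous in the rates. The strict inequality therefore persists for all sufficiently small $\beta_c>\beta_h>0$.

### S6. Sequential contacts

Write $j_c(x,z)=ax(1-z)-b(1-x)z$, which increases with $x$ and decreases with $z$. In the periodic state, let $x_0$ and $p_0$ be the probabilities of $u$ and $0$ at the start of the cold contact. The mean number $\nu(t)$ of zeros produced obeys

$$
\dot\nu=j_c(x_0,p_0)-(a+b)\nu,\qquad \nu(0)=0.
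$$

Let $N=\nu(t_c)$. Both contacts are exponential relaxations. The time average of $\nu$ is therefore $\bar\nu=\theta_cN$ with $\theta_c\ge1/2$. The average probability of $u$ during the hot contact is $\bar x=x_0-\theta_hN$ with $\theta_h\le1/2$. With $\bar z=p_0+\bar\nu$, averaging the rate equations gives

$$
\frac N{t_h}=r_+-\Gamma\bar x,\qquad \frac N{t_c}=j_c(x_0-\bar\nu,\bar z)-(a-b)\bar\nu(\bar z-x_0). \tag{18}
$$

Put $z_\infty=p_0+j_c(x_0,p_0)/(a+b)\in[0,1]$. The function $(z_\infty-z)\ln[z/(1-z)]$ is concave. Jensen's inequality then bounds the entropy removed from a bit:

$$
h(p_0)-h(p_0+N)=\int_0^{t_c}\dot\nu\,\ln\frac{p_0+\nu}{1-p_0-\nu}\,dt\le N\ln\frac{\bar z}{1-\bar z}. \tag{19}
$$

In both modes $\bar z\ge x_0$. For $N<0$ we have $p_0>x_0$, and so

$$
\bar z\ge z_\infty\ge p_0-\frac{b(p_0-x_0)}{a+b}\ge x_0 .
$$

For the engine $N>0$, so Eq. (19) forces $\bar z>1/2$, while $x_0<r_+/\Gamma<1/2$.

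Equation (18) and $\theta_c\ge\theta_h$ now give $N[j_c(\bar x,\bar z)-N/t_c]\ge0$. Define $\hat z$ by $j_c(\bar x,\hat z)=N/t_c$. Then $0<\hat z<1$ and $N(\hat z-\bar z)\ge0$, so Eq. (19) remains true with $\hat z$ in place of $\bar z$.

The pair $(\bar x,\hat z)$ solves Eq. (2) with the rescaled rates and current $J=N/(t_c+t_h)$. Hence $\mathcal E\le\hat f(J)$. As the cycle time tends to zero, $\bar z$ and $\hat z$ tend to $p_0$ and equality is approached.

Finally, Eq. (3) can be written as

$$
\ell(J)=\beta_c+\ln\frac{x-J/a}{1-x+J/b},\qquad x=\frac{r_+}{\Gamma}-\frac J\Gamma .
$$

Scaling the rates down lowers $\ell$ for $J>0$ and raises it for $J<0$. Thus $\hat f(J)<f(J)$, which proves Eq. (15).

## References

[1] J. C. Maxwell, *Theory of Heat* (Longmans, London, 1871).

[2] L. Szilard, Z. Phys. **53**, 840 (1929).

[3] R. Landauer, IBM J. Res. Dev. **5**, 183 (1961); C. H. Bennett, Int. J. Theor. Phys. **21**, 905 (1982).

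[4] D. Mandal and C. Jarzynski, Proc. Natl. Acad. Sci. USA **109**, 11641 (2012).

[5] A. C. Barato and U. Seifert, Phys. Rev. E **90**, 042150 (2014).

[6] A. B. Boyd, D. Mandal, and J. P. Crutchfield, New J. Phys. **18**, 023049 (2016).

[7] A. Chapman and A. Miyake, Phys. Rev. E **92**, 062125 (2015).

[8] A. M. Jurgens and J. P. Crutchfield, Phys. Rev. Research **2**, 033334 (2020).

[9] D. Mandal, H. T. Quan, and C. Jarzynski, Phys. Rev. Lett. **111**, 030602 (2013).

[10] T. Joseph and V. Kiran, arXiv:2008.02505 (2020).

[11] K. Vijayakumar, T. Joseph, and J.-M. Park, arXiv:2612.07161 (2026).

[12] W. Chen, M. Chen, and Y.-H. Ma, arXiv:2604.15953 (2026).

[13] L. Trigal and G. Manzano, arXiv:2610.32683 (2026).

[14] J. C. Willems, Arch. Ration. Mech. Anal. **45**, 321 (1972).

[15] A. Kolchinsky and D. H. Wolpert, J. Stat. Mech. (2017) 083202.

[16] G. Lindblad, Commun. Math. Phys. **40**, 147 (1975).

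[17] M. Esposito, R. Kawai, K. Lindenberg, and C. Van den Broeck, Phys. Rev. Lett. **105**, 150603 (2010).
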